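\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{{\sf T}}
\newcommand{\he}{{\sf H}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hi}{\hat{\imath}}
\newcommand{\hw}{\hat{w}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}

\begin{document}

\begin{center}
{\Large\bf A short proof of the transcritical bifurcation\\[2mm]
without parameters in memristive circuits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The equilibria of a circuit with one memristor come in lines, and stability may be lost along such a line through a transcritical bifurcation without parameters (TBWP). Riaza gave graph-theoretic conditions for this to happen, deriving them from general TBWP theorems for ordinary and differential-algebraic equations. We prove his circuit theorem directly and in full. One power balance yields the state equation and the spectrum at the bifurcation point. Kirchhoff's voltage law along one loop then gives a formula for the critical eigenvalue, which contains both the transversality condition and the change of stability. The argument also covers devices whose characteristics are only $C^1$.
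\end{abstract}

\section{Introduction}

A memristor \cite{chua} obeys the law $v=M(q)i$, where $q$ is its charge. It carries no current at equilibrium, so the equilibrium equations leave $q$ free and a circuit with one memristor has lines of equilibria. Under passivity and suitable topological assumptions these lines are normally hyperbolic \cite{stabmem}. This may fail at a point where the memristance $M$ changes sign.

What happens near such a point is a question for the theory of bifurcation without parameters of Fiedler, Liebscher and Alexander \cite{fla,liebscher}. The simplest case is the transcritical one (TBWP), in which a real eigenvalue crosses zero along the line. The main result of Riaza \cite[Theorem 4]{riaza} guarantees a TBWP, and determines the stability on both sides, from the circuit graph and the local properties of the devices. Related graph-theoretic work treats saddle-node bifurcations \cite{saddle} and simple stationary bifurcations \cite{submersions}, but we know of no other proof of this theorem.

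The proof in \cite{riaza} has three layers. A TBWP criterion is first established in $\R^n$, with a transversality condition on second derivatives. It is then transferred to differential-algebraic equations (DAEs) by means of Schur complements, generalized eigenvectors and derivatives of determinants. Finally it is checked for circuits in nine steps, which involve kernel and image computations for several block matrices, the colored branch theorem, and a separate stability argument for $M>0$.

Our goal is to replace all three layers by a direct argument. The hypotheses provide a loop formed by the memristor, some inductors and possibly some voltage sources. As coordinates on a center manifold we take the memristor charge $x$ and the linearized inductor flux $\ell y$ of this loop, both measured from the equilibrium, where $\ell>0$ is the inductance of the loop. Kirchhoff's voltage law then reads
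\[
M\dot x+\ell\,\dot y=O(y^2).
\]
It follows that the critical eigenvalue is $-M$ times a positive factor. This gives transversality and the change of stability at once, without computing any second derivative of the circuit equations. The only analytic tools are the implicit function and center manifold theorems, both also used in \cite{riaza}. The two general criteria of that paper are neither used nor reproved.

Two ingredients come from earlier work. The linear part of the proof rests on Tellegen's theorem \cite{tellegen} and condenses the orthogonality arguments in steps 1, 5 and 7 of Riaza's proof; see also \cite{stabmem}. Flux balances along loops underlie the flux-charge method of Corinto and Forti \cite{cf16,cf17}, who use the resulting conserved quantities to study bifurcations without parameters. What we add is that one such balance, restricted to the center manifold, settles the whole nonlinear part of Riaza's theorem, whether or not it integrates to a conserved flux.

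Section \ref{sec-tbwp} fixes the meaning of a TBWP, and Section \ref{sec-circuits} states and proves the theorem. Section \ref{sec-c1} is a supplement on the normal form for $C^1$ characteristics. Some final comments are made in Section \ref{sec-con}.

\section{The TBWP and center manifolds}
\label{sec-tbwp}

\subsection{Planar systems}

For a system $\dot x=\xi_1(x,y)$, $\dot y=\xi_2(x,y)$ defined near the origin, put
\[
\alpha(x)=\frac{\partial\xi_1}{\partial y}(x,0),\qquad
\mu(x)=\frac{\partial\xi_2}{\partial y}(x,0).
\]
The {\em TBWP conditions} are
\begin{equation}\label{tbwp}
\xi(x,0)\equiv 0,\qquad \alpha(0)\neq0,\qquad \mu(0)=0,\qquad \mu'(0)\neq0.
\end{equation}
Under these conditions the $x$-axis consists of equilibria, and the eigenvalues at $(x,0)$ are $0$ and $\mu(x)$. The local phase portrait is given by the following result.

\begin{theor}[Fiedler, Liebscher \& Alexander \cite{fla}]\label{th-fla}
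A $C^2$ field $\xi$ satisfying (\ref{tbwp}) is orbitally $C^1$-equivalent, near the origin, to
\begin{equation}\label{nf}
\dot X=Y,\qquad \dot Y=XY.
\end{equation}
\end{theor}

\subsection{Higher dimensions and DAEs}

We use the center manifold theorem in its standard form \cite{vdb}. Through an equilibrium of a $C^k$ vector field, $1\le k<\infty$, there passes a locally invariant $C^k$ manifold $W$ which contains all nearby equilibria. Its tangent space at the equilibrium is the center subspace, that is, the generalized eigenspace of the eigenvalues with zero real part.

A system {\em undergoes a TBWP of class $C^k$} if it has a two-dimensional $C^k$ center manifold on which, in suitable coordinates, the dynamics is given by a $C^k$ field satisfying (\ref{tbwp}). If the constraints of a DAE can be solved for its algebraic variables, this notion and the eigenvalues refer to the resulting explicit equation on the constraint manifold. For $k=2$ this is the meaning of the term in \cite{riaza}.

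\section{TBWP in circuits with one memristor}
\label{sec-circuits}

Consider a circuit made of one memristor and any number of capacitors, inductors, resistors, and constant voltage and current sources. These branches carry the subscripts $m,c,l,r,u,j$, respectively. Let $v$ and $i$ be the vectors of all branch voltages and currents, and let $B$ and $Q$ be reduced loop and cutset matrices. The model of \cite{riaza} is
\begin{subequations}\label{model}
\begin{gather}
\dot q=i_m,\qquad C(v_c)\,\dot v_c=i_c,\qquad L(i_l)\,\frac{di_l}{dt}=v_l,\label{dyn}\\
Bv=0,\qquad Qi=0,\label{alg}
\end{gather}
\end{subequations}
where in (\ref{alg}) one substitutes
\[
v_m=M(q)i_m,\qquad v_r=\gamma(i_r),\qquad v_u=V,\qquad i_j=I.
\]
The dynamic variables are $q$ and $w=(v_c,i_l)$, and the algebraic ones are $z=(i_m,i_c,v_l,i_r,v_j,i_u)$. Both $z$ and (\ref{alg}) have as many components as there are branches. An equilibrium is a solution of (\ref{alg}) at which $i_m$, $i_c$ and $v_l$ vanish. It remains an equilibrium when $q$ alone is changed.

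The matrices $C$, $L$ and $\gamma'$ may be non-diagonal. We call a real matrix $S$, symmetric or not, positive definite if $s^\tr Ss>0$ for all real $s\ne0$. The maps $M,C,L,\gamma$ are of class $C^k$, with $1\le k<\infty$; the DAE criterion applied in \cite{riaza} requires $k=2$. A VMC-loop is a loop each of whose branches is a voltage source, a memristor or a capacitor, not all three types being necessarily present. Similar terms are read in the same way, with I standing for current sources and L for inductors.

\begin{theor}[Riaza \cite{riaza}]\label{th-main}
Let $(q^*,w^*,z^*)$ be an equilibrium of (\ref{model}), and write $C_0=C(v_c^*)$, $L_0=L(i_l^*)$, $R_0=\gamma'(i_r^*)$. Suppose that
\begin{enumerate}
\item there are no VMC-loops and no ILC-cutsets;
\item there is exactly one VML-loop, and it contains the memristor and some inductor;
\item $C_0$, $L_0$, $R_0$ are positive definite, $C_0$ and $L_0$ are symmetric, $M(q^*)=0$ and $M'(q^*)\neq0$.
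\end{enumerate}
Then a TBWP of class $C^k$ takes place at this equilibrium. At the nearby equilibria $(q,w^*,z^*)$ with $q\ne q^*$, zero is a simple eigenvalue. If $M(q)>0$, all other eigenvalues have negative real part. If $M(q)<0$, exactly one of them is real and positive, and the rest have negative real part.
\end{theor}

The proof uses three textbook facts about Kirchhoff's laws, justified in the Appendix. Vectors may be complex, $\he$ denotes the conjugate transpose, and the support of a vector is the set of branches where it does not vanish.
\begin{itemize}
\item[(K1)] If $Bv=0$ and $Qi=0$, then $i^\he v=0$ (Tellegen's theorem).
\item[(K2)] The signed incidence vector of a loop lies in $\ker Q$, and the support of any nonzero vector in $\ker Q$ contains a loop.
\item[(K3)] The support of any nonzero vector in $\ker B$ contains a cutset.
\end{itemize}

By a {\em variation} we mean a complex solution $(\hv,\hi)$ of the constraints linearized at the given equilibrium. Since $M(q^*)=0$ and $i_m^*=0$, these equations are
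\[
B\hv=0,\quad Q\hi=0,\quad \hv_m=0,\quad \hv_r=R_0\hi_r,\quad \hv_u=0,\quad \hi_j=0.
\]

\begin{lema}\label{lema-power}
Under the hypotheses of Theorem \ref{th-main}, a variation with
\begin{equation}\label{power}
\re\,(\hv_c^\he\,\hi_c+\hi_l^\he\,\hv_l)\ge0
\end{equation}
has $\hi_r=0$ and $\hv=0$.
\end{lema}

\noindent{\bf Proof.} By (K1), the left-hand side of (\ref{power}) equals $-\re(\hi_r^\he R_0\hi_r)$, which is negative unless $\hi_r=0$. Hence $\hi_r=0$ and $\hv_r=0$. Now $\hv$ is supported on ILC-branches, so it vanishes by (K3).\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th-main}.} Let $a$ be the signed incidence vector of the VML-loop, oriented so that $a_m=1$. Since $a_l\ne0$, the loop inductance $\ell=a_l^\tr L_0a_l$ is positive.

\medskip

\noindent 1. {\em The state equation.} A vector in the kernel of the derivative of (\ref{alg}) with respect to $z$ is a variation with $\hv_c=0$ and $\hi_l=0$. Lemma \ref{lema-power} gives $\hv=0$ and $\hi_r=0$. Then $\hi$ is supported on VMC-branches and vanishes by (K2).

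By the implicit function theorem, $z$ is therefore locally a $C^k$ function of $(q,w)$, and (\ref{dyn}) becomes a $C^k$ equation $(\dot q,\dot w)=f(q,w)$ with $f(q,w^*)=0$. As $i_c^*$ and $v_l^*$ vanish,
\[
J=f'(q^*,w^*)=\begin{pmatrix}0&b\\0&A\end{pmatrix},\qquad
b\hw=\hi_m,\qquad A\hw=(C_0^{-1}\hi_c,\ L_0^{-1}\hv_l),
\]
where $(\hv,\hi)$ is the unique variation with $(\hv_c,\hi_l)=\hw$.

\medskip

\noindent 2. {\em The spectrum.} The pair $(\hv,\hi)=(0,a)$ is a variation, so $p=(0,a_l)$ satisfies $Ap=0$ and $bp=1$.

Suppose that $A\hw=\lambda\hw$ with $\hw\ne0$ and $\re\lambda\ge0$. Then $\hi_c=\lambda C_0\hv_c$ and $\hv_l=\lambda L_0\hi_l$, and (\ref{power}) holds because $C_0$ and $L_0$ are symmetric and positive definite. Lemma \ref{lema-power} gives $\hi_r=0$ and $\hv=0$, whence $\hi_c=0$. Thus $\hi-\hi_m a\in\ker Q$ is supported on VL-branches, which contain no loop by hypothesis 2. By (K2) we get $\hi=\hi_m a$, so that $\hw=\hi_m p$ and $\lambda=0$.

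This eigenvalue of $A$ is algebraically simple: $A\hw=p$ would give $\hv_l=L_0a_l$ and hence $a^\tr\hv=\ell\neq0$, contrary to (K1). So $J$ has a double zero eigenvalue, and all its other eigenvalues have negative real part. Its center subspace has the basis
\begin{equation}\label{basis}
e_1=(1,0),\quad e_2=(0,p),\qquad\text{with}\quad Je_1=0,\quad Je_2=e_1.
\end{equation}

\medskip

\noindent 3. {\em The loop equation.} Let $W$ be a center manifold, and set
\[
x=q-q^*,\qquad y=\ell^{-1}a_l^\tr L_0\,(i_l-i_l^*).
\]
The differentials of $x,y$ are dual to $e_1,e_2$, so these functions are local coordinates on $W$. Since they are affine, the reduced field $\xi=(\dot x,\dot y)$ is $C^k$. The equilibrium $(q^*+x,w^*)$ lies on $W$ and has coordinates $(x,0)$, so $\xi(x,0)=0$. By (\ref{basis}), $\alpha(0)=1$.

Kirchhoff's voltage law along the VML-loop is $v_m+a_l^\tr v_l+a_u^\tr V=0$. Evaluation at the equilibrium shows that the constant $a_u^\tr V$ is zero. Therefore
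\begin{equation}\label{loop}
M(q)\,\dot q+a_l^\tr L(i_l)\frac{di_l}{dt}=0,
\end{equation}
which on $W$ can be written as
\[
M(q^*+x)\,\xi_1+\ell\,\xi_2=a_l^\tr\bigl(L_0-L(i_l)\bigr)\frac{di_l}{dt}.
\]
Here $L_0-L(i_l)$ and $di_l/dt$ (a block of components of $f$) are $C^1$ functions of $(x,y)$, and both vanish for $y=0$. Differentiating with respect to $y$ at $y=0$ thus gives zero on the right, and we obtain
\begin{equation}\label{key}
\mu(x)=-\frac{\alpha(x)}{\ell}\,M(q^*+x).
\end{equation}
Since $\alpha$ is continuous and $\alpha(0)=1$, it follows that $\mu(0)=0$ and
\[
\mu'(0)=\lim_{x\to0}\frac{\mu(x)}{x}=-\frac{M'(q^*)}{\ell}\neq0.
\]
All the conditions (\ref{tbwp}) hold.

\medskip

\noindent 4. {\em Stability.} On the tangent plane to $W$, the matrix $f'(q^*+x,w^*)$ acts as $\xi'(x,0)$, with eigenvalues $0$ and $\mu(x)$. These are the two eigenvalues that tend to zero with $x$. By step 2 and continuity of the spectrum, the others have negative real part for small $x$. By (\ref{key}), the real number $\mu(x)$ has the sign of $-M(q^*+x)$.\hfill$\Box$

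\bigskip

\noindent{\bf Remark.} For a memristor in parallel with a linear inductor $L>0$ and a linear resistor $R>0$, the state equation is $\dot x=Ry/(R+M)$, $\dot y=-M\dot x/L$. This exhibits (\ref{key}) with $\ell=L$ and with $\alpha=R/(R+M)$, the fraction of the inductor current that passes through the memristor.

\section{Problems with $C^1$ characteristics}
\label{sec-c1}

For $k\ge2$, Theorems \ref{th-fla} and \ref{th-main} give the normal form (\ref{nf}). The description of the devices in \cite{riaza} asks only that $M$ and $\gamma$ be $C^1$. Theorem \ref{th-main} covers $k=1$, but Theorem \ref{th-fla} does not. For completeness we show that the loop equation yields the normal form in this case too.

We use the planar case of a theorem of Hartman \cite[Chapter V, Theorem 6.1]{hartman}. Let $\omega=P\,dx+N\,dy$ be a continuous form with $N$ nowhere zero. Suppose that it has a continuous exterior derivative, meaning that Stokes' formula holds with some continuous 2-form in the role of $d\omega$. Then initial value problems for $dy/dx=-P/N$ have unique solutions, which are $C^1$ jointly in $x$ and the initial point.

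\begin{propo}
In the setting of Theorem \ref{th-main} with $k=1$, there are local $C^1$ coordinates $X,Y$ on $W$ and a continuous function $\rho>0$ such that $\dot X=\rho Y$ and $\dot Y=\rho XY$.
\end{propo}

\noindent{\bf Proof.} Let $\omega=P\,dx+N\,dy$ be the restriction to $W$ of
\[
\ell^{-1}\bigl(M(q)\,dq+a_l^\tr L(i_l)\,di_l\bigr).
\]
Then $P(x,0)=M(q^*+x)/\ell$ and $N(x,0)=1$, and (\ref{loop}) says that $\omega(\xi)=0$. The form $\omega$ is a sum of terms $g_1\,dg_2$ with $g_1,g_2\in C^1$. Each has the continuous exterior derivative $dg_1\wedge dg_2$, as one sees by approximating $g_1,g_2$ in the $C^1$ norm by smooth functions. So Hartman's theorem applies near the origin.

Let $H(x,y)$ be the ordinate at which the solution of $dy/dx=-P/N$ through $(x,y)$ meets the $y$-axis. Then $H$ is $C^1$, $H(0,y)=y$ and $dH=(H_y/N)\,\omega$. In particular $H$ is constant along the trajectories of $\xi$. With $\kappa=\mu'(0)\neq0$, the function $h(x)=H(x,0)$ satisfies $h(0)=0$ and
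\[
h'(x)=H_y(x,0)P(x,0)=-\kappa x\,(1+o(1)).
\]
We may therefore define
\[
X=\sgn(\kappa x)\sqrt{-2\kappa h(x)},\qquad Y=\kappa\bigl(H(x,y)-h(x)\bigr).
\]
As $x\to0$ we have $X=\kappa x(1+o(1))$ and $X_x=-\kappa h'/X\to\kappa$. Hence $(X,Y)$ is $C^1$, and its Jacobian matrix at the origin is $\kappa$ times the identity.

The $C^1$ functions $\xi_1$ and $Y$ vanish for $y=0$, so $\xi_1/y$ and $Y/y$ extend continuously, with values $1$ and $\kappa$ at the origin. Thus $\dot X=X_x\xi_1=\rho Y$, with $\rho$ continuous and $\rho(0,0)=1$. Finally, $Y-X^2/2=\kappa H$ is constant along trajectories, whence $\dot Y=X\dot X=\rho XY$.\hfill$\Box$

\section{Concluding remarks}
\label{sec-con}

The VML-loop enters the proof twice. Its circulating current supplies the generalized eigenvector in (\ref{basis}). Its voltage law holds at every state of the nonlinear circuit, and so describes the critical eigenvalue at all nearby equilibria. This second use is what makes a general transversality criterion unnecessary, and it also gives the crossing speed $-M'(q^*)/\ell$. The non-passive circuits discussed in \cite[Section 5]{riaza} need not contain such a loop, and we make no claim about them.

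\section*{Appendix: loops and cutsets}

Let $D$ be the node-branch incidence matrix of the circuit digraph. The reduced matrices $Q$ and $B$ have full row rank and satisfy
\[
\ker Q=\ker D,\qquad \ker B=\im D^\tr
\]
(see \cite{bollobas}). In words, currents are balanced at every node, and voltages are differences $v=D^\tr e$ of node potentials. The two kernels are orthogonal complements, so $B$ and $Q$ together have one row per branch. Property (K1) is the identity $i^\he D^\tr e=(Di)^\he e=0$.

For (K2), a unit current around a loop is balanced at every node. Conversely, the support of a nonzero balanced current has no node of degree one, so it cannot be a forest.

For (K3), take a branch with nonzero voltage. Its end nodes have different potentials, so every path between them meets the support of $v$. Deleting the support therefore increases the number of connected components, and a minimal subset of the support with this property is a cutset.

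\end{document}
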